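\documentclass[nofootinbib,reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage[colorlinks]{hyperref}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Shorter circuits and unrestricted $CNOT$ lower bounds for fermionic excitations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fermionic excitations account for most of the entangling gates in many quantum algorithms for chemistry. We study the cost of an exact excitation that acts on $n$ qubits in the Jordan-Wigner encoding. First, we construct ancilla-free circuits for triple and quadruple qubit excitations with $25$ and $44$ $CNOT$s. The best published decompositions known to us give $34$ and $62$. The fermionic versions use $2n+13$ and $2n+28$ $CNOT$s. Second, we prove lower bounds that allow clean ancillas and arbitrary single-qubit gates with any dependence on the excitation parameter. A single excitation requires exactly $2n-2$ $CNOT$s and $CNOT$ depth exactly $2\lceil\log_2 n\rceil$. For a double excitation, we determine both optima to within four, for every $n$. For rank $r$, the optimal count is $2n+\Theta(r)$.
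\end{abstract}

\maketitle

\section{Introduction}

Variational and projective quantum eigensolvers \cite{vqe,pqe} build molecular states from parametrized fermionic excitations. An excitation of rank $r$ moves $r$ electrons. Ranks one and two are used most often, and selected coupled-cluster ans\"atze also use ranks three, four and above \cite{pqe,ME}. Two-qubit gates dominate the errors of present hardware, so it matters how many $CNOT$s each excitation needs.

Yordanov, Arvidsson-Shukur and Barnes \cite{YAB} gave circuits with $2n-1$ and $2n+5$ $CNOT$s for single and double excitations on $n$ qubits. For large $n$, these beat the staircase construction by factors of $2$ and $8$. Their starting point is the qubit excitation, which is an excitation without its Jordan-Wigner string. Magoulas and Evangelista \cite{ME} extended the method to all ranks, and Shaik \cite{Shaik} reduced the double qubit excitation from $13$ to $12$ $CNOT$s. Armaos and Argiriou \cite{AA} proved that a rank-$r$ qubit excitation costs exactly $2^{2r-1}+4r-4$ $CNOT$s within a restricted class of circuits. In that class, every single-qubit gate is Clifford at parameter $\theta=0$ and moves by $o(\sqrt{|\theta|})$ near zero. They left the unrestricted minimum open. Outside the class, general decompositions of multi-qubit-controlled rotations \cite{Vale,ZB,AA} are cheaper for $r\geq3$, and a count linear in $r$ is possible \cite{Fuchs}.

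Here we improve both the upper and the lower bounds in the unrestricted setting. Our circuits lower the best counts known to us for ranks three to seven. Our lower bounds settle the cost of single excitations, and show that the factors $2$ and $8$ of Ref.~\cite{YAB} are optimal. We do not lower the count of $12$ for the double qubit excitation. We show that at most four further $CNOT$s can be removed from a double excitation, whatever the length of its string.

Section \ref{sec:theory} fixes the circuit model and recalls the tools we need. The circuits for qubit and fermionic excitations are derived in Secs.~\ref{sec:qubit} and \ref{sec:fermi}, and the lower bounds in Sec.~\ref{sec:lower}. Section \ref{sec:summary} collects the results. Two steps of the lower-bound proof are given in the appendices.

\section{Theory}\label{sec:theory}

A circuit consists of arbitrary single-qubit gates and $CNOT$s between any two qubits, without measurements. A $CZ$ gate counts as one $CNOT$, and global phases are ignored. The $CNOT$ depth is the number of layers of disjoint $CNOT$s. Our constructions use neither ancillas nor a relabeling of the outputs. Our lower bounds allow any number of ancillas that start and end in $|0\rangle$. The bracket $[\,\cdot\,]$ around a condition equals $1$ if the condition holds and $0$ otherwise.

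\subsection{Fermionic excitations}

For $m=2r$ distinct spin orbitals, a rank-$r$ fermionic excitation is
\begin{equation}
\exp\big\{\theta\,(a^\dagger_{k_1}\cdots a^\dagger_{k_r}a_{i_1}\cdots a_{i_r}-\mathrm{h.c.})\big\}.
\end{equation}
We call the $m$ qubits of these orbitals \emph{active}. In the Jordan-Wigner encoding, the product of fermionic operators becomes, up to a sign, a product of qubit raising and lowering operators times $Z_S=\prod_{j\in S}Z_j$. The \emph{string} $S$ consists of the inactive qubits that have an odd number of active qubits above them. The excitation acts on $n=m+|S|$ qubits, which we call \emph{data} qubits.

Conjugation by $X$ on qubits $i_1,\dots,i_r$, and by a $z$ rotation on one active qubit, costs no $CNOT$s. It brings the excitation to the form
\begin{equation}\label{eq:U}
U(\theta)=e^{-i\theta GZ_S},\qquad G=|0^m\rangle\langle1^m|+|1^m\rangle\langle0^m| .
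\end{equation}
We use this form throughout. A qubit excitation is the case $S=\emptyset$.

\subsection{Multi-qubit-controlled rotations}

Let $P$ and $Q$ be anticommuting Pauli operators on a target qubit, and let $q\geq1$ control qubits hold the bits $s=(s_1,\dots,s_q)$. The reflected Gray code lists all $q$-bit words $v_0,\dots,v_{2^q-1}$. It starts at $0$, changes one bit per step, and ends at $(1,0,\dots,0)$.

Apply $e^{i\phi P/2^q}$ to the target once for each word. Between consecutive words, apply $Q$ controlled by the bit that changes \cite{Mottonen}. Moving every $Q$ to the end of the circuit multiplies the angle of rotation $j$ by $(-1)^{v_j\cdot s}$. Since $\sum_j(-1)^{v_j\cdot s}=2^q[s=0]$, these $2^q-1$ $CNOT$s implement
\begin{equation}\label{eq:gray}
Q^{s_1}\,e^{i\phi P[s=0]} .
\end{equation}
One more $CNOT$ removes the factor $Q^{s_1}$. As in Ref.~\cite{SBM}, we omit that gate where its effect can be absorbed elsewhere.

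\section{Results}

We construct qubit excitations first and then attach the string. After that, we turn to lower bounds.

\subsection{Qubit excitations}\label{sec:qubit}

The usual circuit computes $m-1$ parities, applies a rotation controlled by all of them, and uncomputes the parities. We write the rotation as a group commutator \cite{Barenco}, one of whose arguments needs to be correct only up to relative phases \cite{Maslov}. Two further savings come from designing the commutator and the parities together. One factor of the commutator is diagonal, and we apply it while the parities are being computed. Also, the uncorrected factor in Eq.~\eqref{eq:gray} is made to load a bit that we need onto the target.

\subsubsection{Circuit for general rank}

Choose positive integers $q_1,\dots,q_l$ and $k$, with $l\geq1$ and
\begin{equation}
2+q_1+\dots+q_l+k=m .
\end{equation}
Divide the active qubits into a target $t$, a qubit $t'$, groups of sizes $q_1,\dots,q_l$, and qubits $u_1,\dots,u_k$. Let $u_0$ be the first qubit of group $l$. On a basis state $|x\rangle$, the parity map $L$ leaves $x_t$ on the target and writes
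\begin{equation}
\begin{aligned}
a&=x_{t'}\oplus x_t&&\text{on }t',\\
b^{(j)}_h&=x_{v}\oplus x_t&&\text{on the $h$th qubit $v$ of group }j,\\
c_1&=x_{u_1}\oplus x_{u_0}&&\text{on }u_1,\\
c_j&=x_{u_j}\oplus x_{u_1}&&\text{on }u_j,\quad 2\leq j\leq k .
\end{aligned}
\end{equation}
All these parities vanish exactly when $x=0^m$ or $x=1^m$. Hence
\begin{equation}\label{eq:goal}
Le^{-i\theta G}L^{-1}=e^{-i\theta X[a=b=c=0]},
\end{equation}
where Pauli operators without a subscript act on the target. The map $L^{-1}$ takes $m-1$ $CNOT$s: from $t$ to $t'$ and to all groups, then from $u_0$ to $u_1$, and then from $u_1$ to $u_2,\dots,u_k$.

The diagonal factor of the commutator is
\begin{equation}\label{eq:D}
D=(iZ_{u_0})^{[x_{u_0}=\dots=x_{u_k}]}=\prod_{|J|\ \mathrm{odd}}e^{i\pi Z_J/2^{k+1}},
\end{equation}
where $J\subseteq\{u_0,\dots,u_k\}$. The two forms agree because the projector onto equal bits is $2^{-k}\sum_{|J|\,\mathrm{even}}Z_J$. The factor for $J$ is a single-qubit rotation whenever some qubit holds the parity of $J$ \cite{Amy}.

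We implement $LD^\dagger$ as follows. Apply the factors of $D^\dagger$ with $|J|=1$, and compute $c_1$ with one $CNOT$. Then treat $u_j$ for $j=2,\dots,k$ in turn. The bits $c_1,\dots,c_{j-1}$ span the parities of all even subsets of $\{u_0,\dots,u_{j-1}\}$. Adding them to $u_j$ in Gray-code order takes $2^{j-1}-1$ $CNOT$s. It visits every odd $J$ whose last element is $u_j$, and we apply the remaining factors for these $J$ on the way. The walk ends with $x_{u_j}\oplus c_1$ on $u_j$, and one $CNOT$ from $u_0$ turns this into $c_j$. Finally, compute $a$ and $b$. In total, $LD^\dagger$ takes
\begin{equation}\label{eq:LD}
(2^k-1)+(m-1-k)
\end{equation}
$CNOT$s.

The other factors act on the target and use the parities as controls. Put $\alpha=\theta/2^{l+1}$ and define
\begin{equation}\label{eq:W}
\begin{aligned}
W_0&=Z^{a}e^{i\alpha X[a=0]},& N_j&=X^{b^{(j)}_1}(iZ)^{[b^{(j)}=0]},\\
W_j&=W_{j-1}^\dagger N_jW_{j-1},& F&=(iZ)^{[c=0]} .
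\end{aligned}
\end{equation}
By Eq.~\eqref{eq:gray}, $F$ takes $2^k$ $CNOT$s, and $W_j$ takes $w_j$, where
\begin{equation}
w_0=1,\qquad w_j=2w_{j-1}+2^{q_j}-1 .
\end{equation}
For $j\geq1$, we claim that
\begin{equation}\label{eq:claim}
\begin{aligned}
W_j^\dagger ZW_j&=(-1)^{b_1^{(j)}}Z&&\text{if }(a,b^{(1)},\dots,b^{(j)})\neq0,\\
W_j&=iZe^{i2^j\alpha X}&&\text{otherwise.}
\end{aligned}
\end{equation}
The proof is by induction on $j$. Suppose that $(a,b^{(1)},\dots,b^{(j-1)})\neq0$. Then conjugation by $W_{j-1}$ and by $W_{j-1}^\dagger$ multiplies $Z$ by the same sign. These signs cancel, and only the sign from $N_j$ remains. Suppose instead that these bits vanish. Then $W_{j-1}$ is $e^{i\beta X}$ or $iZe^{i\beta X}$, with $\beta=2^{j-1}\alpha$, so
\begin{equation}
W_{j-1}^\dagger XW_{j-1}=\pm X,\quad W_{j-1}^\dagger ZW_{j-1}=Ze^{2i\beta X}.
\end{equation}
This gives $W_j=(\pm X)^{b_1^{(j)}}$ for $b^{(j)}\neq0$, and $W_j=iZe^{2i\beta X}$ for $b^{(j)}=0$. Equation \eqref{eq:claim} follows.

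Our circuit is
\begin{equation}\label{eq:circuit}
e^{-i\theta G}=L^{-1}\,W_l^\dagger\,F\,W_l\,(LD^\dagger).
\end{equation}
To verify it, we compare $W_l^\dagger FW_l\,LD^\dagger L^{-1}$ with Eq.~\eqref{eq:goal}. Since $x_{u_0}=x_t\oplus b_1^{(l)}$,
\begin{equation}
LD^\dagger L^{-1}=\big(-i(-1)^{b_1^{(l)}}Z\big)^{[c=0]} .
\end{equation}
For $c\neq0$, the product is therefore the identity. For $c=0$, it is $(-1)^{b_1^{(l)}}W_l^\dagger ZW_lZ$. By Eq.~\eqref{eq:claim}, this is the identity unless $a=b=0$. In that case, it equals
\begin{equation}
e^{-i\theta X/2}Ze^{i\theta X/2}Z=e^{-i\theta X},
\end{equation}
as required. Adding the costs of the five factors in Eq.~\eqref{eq:circuit}, we obtain an exact circuit for every $\theta$, with $CNOT$ count
\begin{equation}\label{eq:count}
2m+2w_l+2^{k+1}-k-3 .
\end{equation}

\subsubsection{Circuits for triple and quadruple qubit excitations}

For a triple excitation, take $l=1$ and $q_1=k=2$. Equation \eqref{eq:count} gives $25$ $CNOT$s, and Table \ref{tab:triple} lists every gate. The block $W_1$ has the form of Maslov's three-control relative-phase Toffoli gate \cite{Maslov}, with a variable angle and one $CNOT$ omitted. For a quadruple excitation, take $l=1$ and $q_1=k=3$. The five factors then use $11+9+8+9+7=44$ $CNOT$s. In both circuits, $\theta$ enters only through eight gates $e^{\pm i\theta X/8}$.

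\begin{table*}
\caption{The triple qubit excitation. Rows are applied from top to bottom, and gates within a row from left to right. $C_{ij}$ is a $CNOT$ with control $i$ and target $j$, $z_j^\pm=e^{\pm i\pi Z_j/8}$, and $x^\pm=e^{\pm i\theta X_1/8}$. The qubits are $t=1$, $t'=2$ and $(u_0,u_1,u_2)=(4,5,6)$, and the only group is $(4,3)$.}
\label{tab:triple}
\begin{ruledtabular}
\begin{tabular}{llc}
Factor&Gates&$CNOT$s\\ \hline
$LD^\dagger$&$z_4^-\ z_5^-\ z_6^-\ C_{45}\ C_{56}\ z_6^-\ C_{46}\ C_{12}\ C_{13}\ C_{14}$&6\\
$W_1$&$x^+\ CZ_{21}\ x^+\ z_1^+\ C_{31}\ z_1^+\ C_{41}\ z_1^+\ C_{31}\ z_1^+\ x^-\ CZ_{21}\ x^-$&5\\
$F$&$z_1^+\ C_{61}\ z_1^+\ C_{51}\ z_1^+\ C_{61}\ z_1^+\ C_{51}$&4\\
$W_1^\dagger$&$x^+\ CZ_{21}\ x^+\ z_1^-\ C_{31}\ z_1^-\ C_{41}\ z_1^-\ C_{31}\ z_1^-\ x^-\ CZ_{21}\ x^-$&5\\
$L^{-1}$&$C_{12}\ C_{13}\ C_{14}\ C_{45}\ C_{56}$&5
\end{tabular}
\end{ruledtabular}
\end{table*}

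Table \ref{tab:counts} compares Eq.~\eqref{eq:count} with earlier results. A rotation with $2r-1$ controls can be implemented with $3\cdot2^r$ $CNOT$s \cite{AA} or, for $r\geq4$, with $12(2r-1)-32$ $CNOT$s \cite{ZB}. The column ``Earlier'' adds $4r-2$ parity $CNOT$s to the smaller of these counts. Our circuits contain fixed non-Clifford gates, so the restricted lower bound of Ref.~\cite{AA} does not apply to them. For high ranks, the linear construction of Ref.~\cite{ZB} is cheaper than ours.

\begin{table}[h]
\caption{$CNOT$ counts of exact ancilla-free qubit excitations. The last two columns give the parameters used in Eq.~\eqref{eq:count}.}
\label{tab:counts}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$r$&Restricted \cite{AA}&Earlier&This work&$q_1,\dots,q_l$&$k$\\ \hline
3&40&34&\textbf{25}&2&2\\
4&140&62&\textbf{44}&3&3\\
5&528&94&\textbf{64}&2, 3&3\\
6&2068&122&\textbf{99}&3, 3&4\\
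7&8216&150&\textbf{135}&2, 3, 3&4
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Fermionic excitations from qubit excitations}\label{sec:fermi}

The string reverses the sign of $\theta$ when its parity is odd \cite{YAB}. We attach it by a standard conjugation, arranged in balanced trees \cite{Cowtan}.

Split the data qubits into $m$ sets of size at most $\lceil n/m\rceil$, each with one active qubit. In every layer, pair up the surviving qubits of each set, leaving at most one unpaired. On two string qubits, apply a $CNOT$ and keep its target. On a string qubit and an active qubit, apply a $CZ$ and keep the active one. Only the active qubits survive after $\lceil\log_2(n/m)\rceil$ layers.

The resulting circuit $K$ has $n-m$ gates. It permutes the basis states of the string, and applies $Z$ to each active qubit whose set has odd string parity. Every such $Z$ anticommutes with $G$, so $K^\dagger GK=GZ_S$ and $U(\theta)=K^\dagger e^{-i\theta G}K$. The string therefore adds $2(n-m)$ $CNOT$s and at most $2\lceil\log_2(n/m)\rceil$ layers. Our triple and quadruple fermionic excitations use $2n+13$ and $2n+28$ $CNOT$s.

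A single qubit excitation takes two $CNOT$s \cite{YAB}. Indeed, $G=(X_1X_2-Y_1Y_2)/2$, local $x$ rotations turn $Y_1Y_2$ into $Z_1Z_2$, and conjugation by one $CNOT$ then makes both terms single-qubit operators. A single fermionic excitation thus has a circuit with count $2n-2$ and depth $2\lceil\log_2n\rceil$. Shaik's double qubit excitation has count $12$ and depth $8$ \cite{Shaik}. It gives a double fermionic excitation with count $2n+4$ and depth at most $2\lceil\log_2n\rceil+4$.

\subsection{Lower bounds}\label{sec:lower}

A \emph{layout} is the ordered list of qubit pairs on which the $CNOT$s act. Suppose that a layout with $N$ $CNOT$s and depth $\Delta$ implements $U(\theta)$ for infinitely many $\theta\in[0,2\pi)$. The single-qubit gates may be chosen separately for each angle. We prove that
\begin{align}
N&\geq2n-2,\quad \Delta\geq2\lceil\log_2n\rceil&&(r\geq1),\label{eq:lb1}\\
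N&\geq2n+2\lfloor(r-2)/3\rfloor&&(r\geq2).\label{eq:lb2}
\end{align}
The same bounds hold for a circuit that implements just one angle, if $e^{i\theta}$ is transcendental. By Lindemann's theorem, this includes every nonzero rational $\theta$.

As in Ref.~\cite{AA}, we differentiate the circuit. That work counts the Pauli strings reached at a Clifford point. With arbitrary gates, a single term of the derivative can contain many strings. We instead test the derivative against product operators that commute with $U(\theta)$. Each term can then be evaluated from either end of the circuit.

\subsubsection{Bound for single excitations}

Write every $CNOT$ as a $CZ$ between single-qubit gates. The $CZ$s cut the wires into \emph{segments}, and each segment $w$ carries one single-qubit gate $g_w$. Appendix \ref{app:smooth} shows that the $g_w$ can be chosen differentiable on some interval of angles. Fix an angle inside that interval.

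Let $V$ be the circuit, and let $E|\psi\rangle=|\psi\rangle|0\cdots0\rangle$ append the ancillas, so that $VE=EU$. Split $V=V_w^{>}V_w^{<}$ just after $g_w$. With the single-qubit Hermitian operator $h_w=i\dot g_wg_w^\dagger$, define
\begin{equation}
A_w=E^\dagger V_w^{<\dagger}h_wV_w^{<}E,\quad
B_w=E^\dagger V_w^{>}h_wV_w^{>\dagger}E .
\end{equation}
Differentiating $VE=EU$ and multiplying by $E^\dagger V^\dagger=U^\dagger E^\dagger$ gives
\begin{equation}\label{eq:sum}
\sum_wA_w=GZ_S .
\end{equation}
Moreover, $V_w^{>\dagger}E=V_w^{<}EU^\dagger$, so $B_w=UA_wU^\dagger$.

Our test operators are
\begin{equation}\label{eq:M}
M=Z_S\prod_{v\ \mathrm{active}}(X_v\cos\phi_v+Y_v\sin\phi_v),\quad\sum_v\phi_v=0 .
\end{equation}
Products of this kind are used to verify GHZ states \cite{Guhne}. The active factor of $M$ is Hermitian and exchanges $|0^m\rangle$ and $|1^m\rangle$ without a phase. Hence $MG=GM=G^2Z_S$. It follows that $M$ commutes with $U$, and that $\tr(MGZ_S)=2^{n-m+1}$. By Eq.~\eqref{eq:sum}, for every choice of $M$ there is a segment $w$ with
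\begin{equation}\label{eq:key}
\tr(MA_w)=\tr(MB_w)\neq0 .
\end{equation}

A causal path runs forward along wires and may change wire at a $CZ$. If no causal path leads from some data input to $w$, then $A_w$ is the identity on that qubit. Since $M$ has a traceless factor there, $\tr(MA_w)=0$. In the same way, $\tr(MB_w)=0$ unless $w$ reaches every data output. The segment in Eq.~\eqref{eq:key} is therefore reached by all $n$ inputs and reaches all $n$ outputs.

Going backward from $w$, each $CZ$ adds at most one wire to its causal cone, and each layer at most doubles the cone. So at least $n-1$ gates and $\lceil\log_2n\rceil$ layers precede $w$. At least as many follow it, which proves Eq.~\eqref{eq:lb1} for every rank. For $r=1$, the circuit of Sec.~\ref{sec:fermi} attains both bounds at once.

\subsubsection{Bound for double and higher excitations}

For $r\geq2$, we also use the freedom in the phases $\phi_v$. Fix an integer $d\geq0$. Call a segment \emph{early} if it begins at an input or at one of the first $n-1+d$ $CZ$s. Call it \emph{late} if it ends at an output or at one of the last $n-1+d$ $CZ$s. The \emph{full-weight part} of an operator is its projection onto the Pauli strings that are nontrivial on all $n$ data qubits. Only this part contributes to a trace with $M$. Appendix \ref{app:tree} proves the following.

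\emph{Factorization lemma.} For all but at most $6d+2$ data qubits $v$, there is a traceless Hermitian operator $\sigma_v$ on $v$ with this property: for every early segment $w$, the full-weight part of $A_w$ is the tensor product of $\sigma_v$ with an operator on the other qubits.

Applied to the inverse circuit, the lemma gives the same statement for the $B_w$ of late segments, with operators $\sigma'_v$.

Take $d=\lfloor(r-2)/3\rfloor$, so that $6d+2\leq m-2$. At least two active qubits have an operator $\sigma_v$, and at least two have an operator $\sigma'_v$. We can therefore pick distinct active qubits $v$ and $v'$, one of each kind. Choose $\phi_v$ so that
\begin{equation}
\tr\big\{\sigma_v(X_v\cos\phi_v+Y_v\sin\phi_v)\big\}=0 .
\end{equation}
This is one real homogeneous linear equation for $(\cos\phi_v,\sin\phi_v)$, so it has a solution. Choose $\phi_{v'}$ likewise for $\sigma'_{v'}$, and use a third active qubit to make the phases sum to zero. Now $\tr(MA_w)=0$ for all early segments, and $\tr(MB_w)=0$ for all late ones.

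The segment in Eq.~\eqref{eq:key} is then neither early nor late. At least $n+d$ $CZ$s of the list come before it, and at least $n+d$ others come after it. This proves Eq.~\eqref{eq:lb2}. In particular, a double excitation needs at least $2n$ $CNOT$s.

\section{Summary}\label{sec:summary}

We constructed exact ancilla-free circuits for higher-rank excitations by merging a group commutator with the computation of parities. Triple and quadruple qubit excitations take $25$ and $44$ $CNOT$s, and their fermionic versions take $2n+13$ and $2n+28$.

We also proved lower bounds with no restriction on the single-qubit gates or on the number of clean ancillas. For single fermionic excitations, the optimal count is $2n-2$ and the optimal depth is $2\lceil\log_2n\rceil$. For double excitations, the optimal count lies between $2n$ and $2n+4$, and the optimal depth between $2\lceil\log_2n\rceil$ and $2\lceil\log_2n\rceil+4$. For $r\geq4$, Eq.~\eqref{eq:lb2} and Ref.~\cite{ZB} place the optimal count between $2n+2\lfloor(r-2)/3\rfloor$ and $2n+24r-46$. The exact optimum remains open for every $r\geq2$.

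\appendix

\section{Differentiable choice of gates}\label{app:smooth}

Fix a layout, and absorb the global phase into one of the gates $g_w\in\mathrm{U}(2)$. We have
\begin{equation}
U(\theta)=I+(\cos\theta-1)G^2-i\sin\theta\,GZ_S .
\end{equation}
So unitarity and $VE=EU(\theta)$ are polynomial equations with rational coefficients. Their variables are $\cos\theta$, $\sin\theta$, and the real and imaginary parts of the gate entries.

We use three standard facts of real algebraic geometry \cite{BCR}. A projection of a semialgebraic set defined over $\mathbb{Q}$ is again such a set. A surjective semialgebraic map has a semialgebraic section. A semialgebraic function of one variable is differentiable outside a finite set.

By the first fact, the points $(\cos\theta,\sin\theta)$ that the layout can implement form a finite union of arcs and of points with algebraic coordinates. If this set is infinite, or contains a point with $e^{i\theta}$ transcendental, then it contains an arc. The other two facts give a differentiable choice of all $g_w$ on part of that arc.

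\section{Proof of the factorization lemma}\label{app:tree}

For an early segment, $A_w$ does not depend on any $CZ$ after the first $n-1+d$. We discard the later ones, and ``gate'' below means one of the remaining $CZ$s. A gate is \emph{complete} if all data inputs reach it. The full-weight part of $A_w$ vanishes unless $w$ begins at a complete gate. If there is no complete gate, the lemma is trivial. Otherwise, let $g^*$ be the first one.

Let $R$ consist of the two wires of $g^*$, and scan the earlier gates backward. Whenever a gate joins a wire in $R$ to a wire outside $R$, add the second wire to $R$. Call it a \emph{child} of the first wire, and call this gate its \emph{exit}. The exit of a wire comes after the exits of its children and before $g^*$. At the end, $R$ contains all $n$ data wires and some number $e$ of ancillas. The exits and $g^*$ account for $n-1+e$ gates, so there are at most $d-e$ other gates.

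Mark the $e$ ancillas in $R$ and both wires of each of these other gates. At most $e+2(d-e)\leq2d$ wires are marked. Call a data wire \emph{good} if it is not a wire of $g^*$ and if it, its children and its grandchildren are all unmarked. A marked wire spoils at most itself, its parent and its grandparent. So at most $6d+2$ data wires are not good.

Let $v$ be good, with children $y_1,\dots,y_s$, where $s=0$ is allowed. The children are unmarked, so they are data wires. Let $\mathcal F$ consist of $v$, its children and its grandchildren. The only gates on a wire of $\mathcal F$ are the exits of its own children, followed by its own exit. This has two consequences.
\begin{enumerate}
\item[(i)] Before the exit of $v$, causal paths from the inputs $v,y_1,\dots,y_s$ stay in $\mathcal F$. Indeed, a path can enter a grandchild only at that wire's exit, which is its last gate.
\item[(ii)] Before the exit of $y_j$, no path reaches $y_j$ from the input $v$ or from the input of another child.
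\end{enumerate}

Let $w$ begin at a complete gate. All gates on $\mathcal F$ precede $g^*$, so $w$ does not lie on a wire of $\mathcal F$. Propagate $h_w$ backward through the circuit. Just after the exit of $v$, the operator is still the identity on $\mathcal F$. Just before this $CZ$, it has the form $O_0+Z_vO_1$, where $O_0$ and $O_1$ are the identity on $\mathcal F$. Let a tilde denote propagation back to the input. Then
\begin{equation}\label{eq:split}
A_w=E^\dagger\big(\tilde O_0+\tilde Z_v\tilde O_1\big)E .
\end{equation}
By (i), $\tilde O_0$ and $\tilde O_1$ are the identity on $v,y_1,\dots,y_s$.

It remains to expand $\tilde Z_v$. Single-qubit gates keep an operator on $v$ traceless and Hermitian. The exit of $y_j$ leaves its $Z$ component unchanged, and multiplies its $X$ and $Y$ components by $Z_{y_j}$. Therefore
\begin{equation}\label{eq:expand}
\tilde Z_v=\sum_{J\subseteq\{1,\dots,s\}}\tau_J\prod_{j\in J}\tilde Z_{y_j},
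\end{equation}
where $\tilde Z_{y_j}$ is propagated from just before the exit of $y_j$. Each $\tau_J$ is a traceless Hermitian operator on $v$, possibly zero. It depends only on the single-qubit gates on $v$, and not on $w$. By (ii), $\tilde Z_{y_j}$ is the identity on $v$ and on the other children.

Insert Eq.~\eqref{eq:expand} into Eq.~\eqref{eq:split}. The term $\tilde O_0$ is the identity on $v$, and a term with $j\notin J$ is the identity on $y_j$. Taking the ancilla matrix element with $E$ does not change this, so none of these terms has a full-weight part. The one remaining term is $\tau_{\{1,\dots,s\}}$ times an operator on the other qubits. The lemma follows with $\sigma_v=\tau_{\{1,\dots,s\}}$.

\end{document}
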